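\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sol}{{\rm Sol}_3}
\newcommand{\SL}{\widetilde{\rm SL}_2(\R)}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\II}{{\rm II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Non-proper embedded minimal planes in $\sol$\\ and other homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any left invariant metric on $\sol$, we construct a complete embedded minimal plane which is not proper. This disproves the Calabi-Yau conjecture for homogeneous three-manifolds formulated by Coskunuzer, Meeks and Tinaglia. We also obtain such planes in every simply connected homogeneous three-manifold with positive Cheeger constant, which proves the minimal case of the existence part of their conjecture.
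\end{abstract}

\section{Introduction}

By a theorem of Tobias Colding and William Minicozzi~\cite{cm}, a complete embedded minimal surface of finite topology in $\R^3$ is proper. (Throughout, \emph{embedded} means injectively immersed, and a \emph{plane} is a surface diffeomorphic to $\R^2$.) The same holds in $\mathbb S^2\times\R$~\cite{mr} and, more generally, in simply connected homogeneous three-manifolds of non-negative scalar curvature~\cite{mp2}.

Baris Coskunuzer~\cite{cos} found a complete embedded non-proper minimal plane in $\HH^3$. Magdalena Rodr\'\i guez and Giuseppe Tinaglia~\cite{rt} gave examples in $\HH^2\times\R$, and Jes\'us Castro-Infantes~\cite{ci} extended them to the metrics on $\SL$ with 4-dimensional isometry group. Coskunuzer, Meeks and Tinaglia~\cite{cmt1,cmt2} obtained non-proper planes of constant mean curvature $H<1$ in $\HH^3$ and $H<1/2$ in $\HH^2\times\R$. They proposed that the general picture is governed by the Cheeger constant $\Ch(X)$, the infimum of $\Area(\partial K)/{\rm Vol}(K)$ over the smooth compact domains $K\subset X$. Their conjecture~\cite[Conjecture 1.2]{cmt2} makes two assertions about a simply connected homogeneous three-manifold~$X$:
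\begin{itemize}
\item[(a)] A complete connected embedded surface of constant mean curvature $H\geq\frac12\Ch(X)$ is proper if it has finite topology or positive injectivity radius.
\item[(b)] If $0\leq H<\frac12\Ch(X)$, then $X$ contains a complete embedded non-proper plane of constant mean curvature $H$.
\end{itemize}

The Cheeger constant of $\sol$ vanishes~\cite{ps}, so (a) predicts that the theorem of Colding and Minicozzi is valid there. Daniel, Meeks and Rosenberg~\cite{dmr} proved this for surfaces lying on one side of a horizontal plane, and the helicoids and annuli of Desmonts~\cite{des} and the entire graphs of Del Prete, Manzano and Santiago~\cite{dms} are all proper. We show that (a) is nevertheless false.

\begin{theorem}\label{th:sol}
For any left invariant metric on $\sol$, there exists a complete embedded minimal plane $M\subset\sol$ which is not proper. Moreover, $M$ is invariant by a horizontal translation and lies between two parallel vertical planes.
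\end{theorem}

By~\cite[Theorem 1.1]{mp2}, $M$ has positive injectivity radius, so it satisfies both hypotheses in (a). The same construction proves (b) for $H=0$.

\begin{theorem}\label{th:cheeger}
Every simply connected homogeneous three-manifold $X$ with $\Ch(X)>0$ contains a complete embedded minimal plane which is not proper.
\end{theorem}

Together, the two theorems cover all simply connected homogeneous three-manifolds of exponential volume growth. As far as we know, these are the first examples in spaces whose isometry group has dimension three. We do not address the case $H>0$ of either assertion.

Our starting point is the method used by Rodr\'\i guez~\cite{ro} to produce limit ends in $\HH^2\times\R$, which builds on~\cite{cr,mrr}. One takes limits of Jenkins-Serrin graphs over polygons chosen so that the Jenkins-Serrin inequalities are automatic, controls the limit by comparing fluxes with lengths, and ends with a reflection. Here we apply it to graphs along a Killing field of non-constant length, following~\cite{ng,dmn}. We obtain a complete non-entire graph $S$ containing a geodesic $L$ across which the flux changes sign.

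The conjugate surface used in~\cite{ro} is not available in our spaces, nor is the rotation about a fiber used in~\cite{rt,ci}. Instead we solve a Plateau problem in the thin slab between $S$ and a translate of $S$, which inserts half a turn of a helicoid between $L$ and its translate. The two signs of the flux provide two barriers, modelled on Riemann's minimal examples, which trap this half turn. Barriers of a different shape are used in~\cite{cmt1,cmt2} for the similar purpose of preventing a degenerate limit.

\section{Preliminaries}\label{sec:pre}

In all that follows, $X$ is a homogeneous manifold diffeomorphic to $\R^3$, with metric $g$, endowed with the following data.
\begin{itemize}
\item A Killing field $V$ whose flow $\phi_t$ is a free and proper action of $\R$. The orbit space $B$ is a plane, and we call $\pi:X\to B$ the projection.
\item A complete geodesic $L$, which $\pi$ maps diffeomorphically onto a properly embedded curve $\ell\subset B$, such that the rotation $\rho$ by angle $\pi$ about $L$ is an isometry with $\rho_*V=-V$.
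\end{itemize}
Then $V$ is orthogonal to $L$, and $\rho$ induces a reflection of $B$ in $\ell$, also denoted by $\rho$. Let $g_B$ be the quotient metric, which is complete. We put $\mu=|V|$ and $g_\mu=\mu^2g_B$. The cylinder $\pi^{-1}(\gamma)$ over a curve $\gamma$ is minimal if and only if $\gamma$ is a geodesic of $g_\mu$, see~\cite[Section 2]{dmn}. \emph{Lengths and geodesics in $B$ refer to $g_\mu$}, unless otherwise stated.

Our main example is the semidirect product $\R^2\rtimes_A\R$, where $A$ is a real $2\times2$ matrix of trace $\tau\geq0$. This is $\R^3$ with the metric
\[
g=|e^{-zA}(dx,dy)|^2+dz^2 .
\]
The left invariant metrics on $\sol$ correspond to $\tau=0$ and $\det A<0$, and those on non-unimodular groups to $\tau>0$, see~\cite[Section 2]{mp1}. Horizontal and vertical refer to these coordinates. Let $\lambda$ be the smallest real part of an eigenvalue of $A$. If the eigenvalues are real, we rotate the coordinates so that $(1,0)$ is an eigenvector for $\lambda$. We take $V=\partial_x$, $L$ the $z$-axis and $\rho(x,y,z)=(-x,-y,z)$. Then $B$ is the $(y,z)$-plane and $\mu=|e^{-zA}(1,0)|$. The area element of a horizontal plane is $e^{-\tau z}dx\,dy$, so
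\begin{equation}\label{eq:gmu}
g_\mu=e^{-2\tau z}dy^2+\mu(z)^2dz^2,\qquad C^{-1}e^{-\lambda z}\leq\mu(z)\leq Ce^{-\lambda z}.
\end{equation}
Indeed, $e^{\lambda z}\mu$ equals $1$ if the eigenvalues are real, and is periodic otherwise.

\subsection{Flux function of a minimal graph}

A \emph{graph} over a domain $\Omega\subset B$ is a surface which $\pi$ maps diffeomorphically onto $\Omega$. Given a minimal graph, we choose its unit normal $N$ so that the Jacobi function $\nu=\langle N,V\rangle$ is positive. In particular, minimal graphs are stable.

Extend $N$ to $\pi^{-1}(\Omega)$ by the flow. As ${\rm div}\,N=0$, the 1-form $\det(N,V,\cdot)$ is closed, and it descends to $\Omega$. When $\Omega$ is simply connected, we call a primitive $\psi$ of this form a \emph{flux function}: its increment along a curve is the flux of the graph across that curve. If $\theta$ is the angle between $N$ and $V$, then
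\begin{equation}\label{eq:lip}
|d\psi|_{g_\mu}=\sin\theta<1 .
\end{equation}

Let $L'$ be the unit tangent to $L$. For any oriented surface containing $L$, we consider the conormal $\eta=L'\times N$ and define the \emph{flux density} $f=\langle V,\eta\rangle$ on $L$. Thus
\begin{equation}\label{eq:V}
V=f\eta+\nu N\quad\mbox{along }L .
\end{equation}
For a minimal graph, $f$ is the derivative of $\psi\circ\pi$ with respect to the arc-length of $L$.

\subsection{Curvature estimates and least area disks}

We denote by $\II$ the second fundamental form and by $\mathbb B(q,r)$ the closed balls of $X$.

\begin{theorem}[\cite{rst,ss}]\label{th:curv}
There are constants $C,r_0>0$ and $\varepsilon\in(0,1)$, depending only on $X$, such that:
\begin{itemize}
\item[(i)] If $\Sigma\subset X$ is a two-sided stable minimal surface, then
$|\II|\leq C/\min\{1,{\rm dist}_\Sigma(\cdot,\partial\Sigma)\}$.
\item[(ii)] If $r\leq r_0$ and $\Sigma\subset\mathbb B(q,r)$ is a compact embedded minimal disk with $q\in\Sigma$, $\partial\Sigma\subset\partial\mathbb B(q,r)$ and $\Area(\Sigma)\leq20r^2$, then $|\II|\leq C/r$ on the component of $\Sigma\cap\mathbb B(q,\varepsilon r)$ containing $q$.
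\end{itemize}
\end{theorem}

Item (ii) is the estimate of Schoen and Simon, applied in normal coordinates.

\begin{theorem}[\cite{my}]\label{th:my}
Let $K$ be a compact Riemannian three-manifold whose boundary consists of finitely many smooth faces meeting at interior angles less than $\pi$. Assume that the mean curvature of each face with respect to the inner normal is non-negative. Then a piecewise smooth Jordan curve in $\partial K$ which is null-homotopic in $K$ bounds an embedded minimal disk that has least area among all the Lipschitz disks in $K$ with that boundary.
\end{theorem}

\subsection{Jenkins-Serrin graphs on triangles}\label{subsec:JS}

Fix a side of $\ell$. A \emph{triangle} will be a compact disk $T$ on that side, bounded by three geodesic arcs $PQ=T\cap\ell$, $PR$ and $QR$, where $P$ precedes $Q$ on $\ell$.

\begin{definition}
{\rm We say that $T$ is a \emph{Jenkins-Serrin triangle} if each of the sides $PR$, $QR$ is strictly shorter than any other path in $T$ with the same endpoints.}
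\end{definition}

The main theorem of~\cite{dmn} says that the minimal graph equation on $T$ has a solution with continuous data on $PQ$ and values $+\infty$ on $QR$ and $-\infty$ on $PR$, provided that $2\alpha(\mathcal P)<|\mathcal P|$ and $2\beta(\mathcal P)<|\mathcal P|$ for every inscribed geodesic polygon $\mathcal P$. Here $|\mathcal P|$ is the perimeter, and $\alpha(\mathcal P)$, $\beta(\mathcal P)$ are the lengths of the edges of $\mathcal P$ carrying the values $+\infty$, $-\infty$. These inequalities clearly hold in a Jenkins-Serrin triangle. Moreover, the outward flux across a side with value $\pm\infty$ is $\pm$ its length~\cite[Section 6]{dmn}. For a suitable orientation of $X$, this and~\eqref{eq:lip} give the following statement.

\begin{theorem}[\cite{dmn}]\label{th:JS}
Over the interior of a Jenkins-Serrin triangle $T$ there is a minimal graph which is bounded by $L$ over $PQ$, and diverges to $+\infty$ over $QR$ and to $-\infty$ over $PR$. Its flux function extends to $T$, is $1$-Lipschitz along paths in $T$, and increases at unit rate as one moves away from $R$ along $PR$ or $QR$.
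\end{theorem}

By Schwarz reflection about $L$, this graph extends to a $\rho$-invariant minimal graph over the interior of $T\cup\rho(T)$. We now describe the limits of such graphs.

\begin{proposition}\label{prop:limit}
Let $T_n$ be Jenkins-Serrin triangles, $\Omega_n$ the interior of $T_n\cup\rho(T_n)$, and $S_n$ the above graph over $\Omega_n$, with flux density $f_n$. Suppose that:
\begin{itemize}
\item[(i)] the vertices of $T_n$ diverge in $B$, and the sides $P_nQ_n$ exhaust $\ell$;
\item[(ii)] the length of $\partial T_n$ in each compact set is bounded independently of $n$;
\item[(iii)] no inextendible geodesic of $B$ is contained in a compact set.
\end{itemize}
Then there is a connected, properly embedded, $\rho$-invariant minimal surface $S\supset L$ with $|\II|$ bounded whose flux density $f$ is the locally uniform limit of a subsequence of $f_n$. Moreover, either $|f|\equiv\mu$, or $S$ is a graph over a simply connected domain $\Omega$. In the second case, along the subsequence, each compact subset of $\Omega$ is eventually contained in $\Omega_n$, and the graphs $S_n$ converge smoothly to $S$ over it.
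\end{proposition}

\begin{proof}
The surface $S_n$ is closed in the complement of the fibers over the vertices of $\Omega_n$. By (i) and Theorem~\ref{th:curv}(i), it satisfies $|\II|\leq C$ on any given compact set for $n$ large. Given a smooth compact domain $K\subset X$, we apply the divergence theorem to the unit normal field of the translates of $S_n$, on the part of $K\cap\pi^{-1}(\Omega_n)$ below $S_n$. This gives
\[
\Area(S_n\cap K)\leq\Area(\partial K)+\Area\big(K\cap\pi^{-1}(\partial\Omega_n)\big),
\]
which is bounded by (ii). Hence a subsequence converges smoothly, with locally finite multiplicity, to a properly embedded $\rho$-invariant minimal surface with $|\II|\leq C$. Let $S$ be its component containing $L$. It is two-sided because $X$ is simply connected. So the sheets of $S_n$ over a compact domain of $S$ are ordered, and each of them is a normal graph. We follow the sheet which contains $L$, and use it to orient $S$. Then $f_n\to f$, and $\nu\geq0$ on $S$.

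By the maximum principle, either $\nu\equiv0$, and then $|f|\equiv\mu$ by~\eqref{eq:V}, or $\nu>0$. Assume the latter. If two points of $S$ were in the same fiber, the same would be true of $S_n$ for $n$ large. Thus $S$ is a graph over a domain $\Omega$, and the convergence is as stated.

If $\Omega$ is not simply connected, some Jordan curve in $\Omega$ encloses a point $b\in\partial\Omega$. Take $b_j\in\Omega$ tending to $b$, and translate $S$ by the flow so that its points over $b_j$ converge. A subsequence of these pointed surfaces converges to a complete connected immersed minimal surface $S'$ with $\nu\geq0$. If $\nu$ were positive at the base point, $\Omega$ would contain a neighborhood of fixed size of $b_j$, and hence $b$. Therefore $\nu\equiv0$ on $S'$, and $\pi(S')$ is an inextendible geodesic through $b$. Each of its points is a limit of points of $\Omega$ along which $\nu\to0$, so it does not meet $\Omega$. It is then enclosed by the Jordan curve, which contradicts (iii).
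\end{proof}

\subsection{Riemann-type barriers in $\R^3$}

The annuli in the next lemma are vertically compressed pieces of Riemann's minimal examples.

\begin{lemma}\label{lem:tube}
Given $\alpha,\beta>0$, there are smooth functions $c$ and $r>0$ such that the solid tube
\[
E=\{(x_1,x_2,x_3)\in\R^3\ |\ 0\leq x_3\leq\beta,\ (x_1-c(x_3))^2+x_2^2\leq r(x_3)^2\}
\]
has its lower base in $\{x_1>0\}$ and its upper base in $\{x_1<\alpha\}$, and the mean curvature vector of its lateral boundary is non-zero and points out of $E$.
\end{lemma}

\begin{proof}
Let $G=\frac12((x_1-c)^2+x_2^2-r^2)$. On $\{G=0\}$ we have
\begin{equation}\label{eq:H}
|\nabla G|^3\,{\rm div}\frac{\nabla G}{|\nabla G|}
=r^2(1+c'^2+r'^2-rr'')+r(x_1-c)(2r'c'-rc'').
\end{equation}
Choose $\sigma\geq1$ with $2\sigma^{-2}<\alpha/\beta$, and solve
\[
r''=2r^3+(2\sigma^{-2}-\sigma^2)r,\quad c'=-r^2,\qquad r(0)=\sigma,\quad r'(0)=c(0)=0 .
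\]
Then $r$ is even, $c$ is odd, $r'^2=(r^2-\sigma^2)(r^2+2\sigma^{-2})$ and $rr''-r'^2=r^4+2$. So~\eqref{eq:H} equals $-r^2<0$, which is the required sign.

The solution is defined on $(-s_\infty,s_\infty)$, where
\[
s_\infty=\int_\sigma^\infty\frac{dr}{\sqrt{(r^2-\sigma^2)(r^2+2\sigma^{-2})}}
\geq\frac12\int_\sigma^\infty\frac{dr}{r\sqrt{r^2-\sigma^2}}=\frac{\pi}{4\sigma}.
\]
Since $r-\sqrt{r^2-\sigma^2}\to0$ as $r\to\infty$, and $1-(1+u)^{-1/2}\leq u/2$ for $u\geq 0$,
\[
\lim_{s\to s_\infty}(c+r)(s)
=\int_\sigma^\infty\frac{r}{\sqrt{r^2-\sigma^2}}\Big(1-\frac{r}{\sqrt{r^2+2\sigma^{-2}}}\Big)dr
\leq\frac{\pi}{2\sigma^3}<\frac\alpha\beta\,s_\infty .
\]
Fix $s\in(0,s_\infty)$ with $(c+r)(s)<\alpha s/\beta$. The tube $\{G\leq0,\ |x_3|\leq s\}$ has its upper base in $\{x_1<\alpha s/\beta\}$ and, by symmetry, its lower base in $\{x_1>-\alpha s/\beta\}$. We obtain $E$ by scaling it by $\beta/(2s)$ and translating by $(\alpha/2,0,\beta/2)$.
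\end{proof}

\section{Proof of Theorem~\ref{th:sol}: examples in $\sol$}\label{sec:sol}

The examples will come from the following criterion, which holds for any $X,V,L$ as in Section~\ref{sec:pre}.

\begin{proposition}\label{prop:main}
Let $S\supset L$ be a properly embedded, $\rho$-invariant minimal graph over a simply connected domain $\Omega\neq B$, and suppose that its flux density takes both signs. Then, for every small $h>0$, there is a complete embedded non-proper minimal plane $M\subset\pi^{-1}(\Omega)$ which is invariant by $\phi_{2h}$.
\end{proposition}

In Subsection~\ref{subsec:graph} we find such a graph in $\sol$, with $\Omega\subset\{|y|<1\}$. Theorem~\ref{th:sol} then follows from Proposition~\ref{prop:main}, which we prove in Subsections~\ref{subsec:dom} to~\ref{subsec:limit}.

\subsection{Construction of the Jenkins-Serrin graph}\label{subsec:graph}

In $\sol$ we have $\tau=0$, $\lambda<0$ and $\mu=e^{|\lambda|z}$. With the coordinate $w=\mu/|\lambda|$, the base $B$ becomes the half-plane $\{w>0\}$, and
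\[
g_\mu=dy^2+dw^2,\qquad g_B=\frac{dy^2+dw^2}{\lambda^2w^2}.
\]
Let $T_n$ be the Euclidean triangle with vertices $P_n=(0,\frac1n)$, $Q_n=(0,n)$ and $R_n=(1,\frac1n)$. These are Jenkins-Serrin triangles which satisfy the hypotheses of Proposition~\ref{prop:limit}. Let $S$ and $f$ be given by that proposition.

\begin{lemma}\label{lem:sign}
The function $f$ takes both signs.
\end{lemma}

\begin{proof}
Normalize the flux functions by $\psi_n(P_n)=0$. By Theorem~\ref{th:JS}, they are 1-Lipschitz on $T_n$, with $\psi_n(R_n)=-1$ and $\psi_n(Q_n)\geq n-\frac1n-1$. A subsequence converges locally uniformly on $[0,1)\times(0,\infty)$ to a function $\psi$ with $\partial_w\psi(0,w)=f/\mu$. Comparing with the values at $P_n$ and at $Q_n$, we get
\[
|\psi(0,w)|\leq w\qquad\mbox{and}\qquad\psi(0,w)\geq w-1 .
\]
Hence $f$ is positive somewhere. Comparing with the value at $R_n$, we get
\begin{equation}\label{eq:upper}
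\psi(y,w)\leq-1+\sqrt{(1-y)^2+w^2}\leq-y+w^2\qquad\mbox{for }0\leq y\leq\tfrac12 .
\end{equation}

Suppose that $f\geq0$ everywhere. Then $0\leq\psi(0,w)\leq w^2$, so there are $w_j\to0$ such that $f/\mu\to0$ at the points $p_j\in L$ over $(0,w_j)$. In particular $|f|\not\equiv\mu$. Thus $S$ is a graph over a domain $\Omega$, and $\psi$ is a flux function of $S$ on $\Omega\cap\{y\geq0\}$. By~\eqref{eq:V}, the angle $\theta$ between $N$ and $V$ tends to $0$ at $p_j$.

The unit field $V/\mu$ is left invariant, so its covariant derivative is bounded. As $|\II|$ is bounded too, $\theta$ is Lipschitz on $S$. Therefore there is $r>0$ such that, for $j$ large, $\theta\leq\pi/6$ on the intrinsic disk of radius $r$ about $p_j$. On that disk $\pi$ shrinks lengths, measured in $g_B$, by a factor no smaller than $\sqrt3/2$. Put $\delta=|\lambda|r/2$. The segment from $(0,w_j)$ to $(\delta w_j,w_j)$ has $g_B$-length $r/2$, so it lifts to the disk. By~\eqref{eq:lip}, $|d\psi|\leq1/2$ along it. Together with~\eqref{eq:upper}, this yields
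\[
-\tfrac12\delta w_j\leq\psi(\delta w_j,w_j)\leq-\delta w_j+w_j^2,
\]
which is false for $j$ large.
\end{proof}

Since $f$ is continuous, it vanishes somewhere. So $S$ is a graph over a simply connected domain $\Omega\subset\{|y|<1\}$, and it satisfies the hypotheses of Proposition~\ref{prop:main}.

\subsection{Construction of the mean convex domains}\label{subsec:dom}

From now on $X$ and $S$ are as in Proposition~\ref{prop:main}. We identify $\pi^{-1}(\Omega)$ with $S\times\R$ by $(p,t)\mapsto\phi_t(p)$, so that $\rho(p,t)=(\rho(p),-t)$. We consider
\[
W=S\times[0,h],\qquad L_h=\phi_h(L).
\]
Since $S$ is proper, so is the inclusion of $W$ in $X$. In other words, $W$ meets each closed ball of $X$ in a compact subset of $S\times[0,h]$.

Let $S^+$ be the component of $S-L$ into which $\eta$ points, and $S^-$ the other one. Choose $p_1,p_2\in L$ with $f(p_1)>0>f(p_2)$. We fix global coordinates $(a,b)\in\R^2$ on $S$ such that $L=\{a=0\}$, $S^+=\{a>0\}$, $p_1=(0,1)$ and $p_2=(0,-1)$. We write $\Delta_n=\{a^2+b^2\leq n^2\}$ and
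\[
G(a,b,t)=a\cos(\pi t/h)+b\sin(\pi t/h).
\]

\begin{lemma}\label{lem:barriers}
For $h$ small there are solid tubes $E_1,E_2\subset{\rm Int}(\Delta_2)\times[0,h]$, which meet each slice $S\times\{t\}$, $0\leq t\leq h$, transversally in a disk, such that:
\begin{enumerate}
\item The bases of $E_1$ lie in $S^+\times\{0\}$ and $S^-\times\{h\}$, and those of $E_2$ lie in $S^-\times\{0\}$ and $S^+\times\{h\}$.
\item The mean curvature vector of the lateral boundary of $E_i$ is non-zero and points out of $E_i$.
\item $G>0$ on $E_1$ and $G<0$ on $E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,v)$ be Fermi coordinates of $S$ along $L$ centered at $p_1$, with $u>0$ on $S^+$. Put $\alpha=f(p_1)$, $\beta=\nu(p_1)$ and
\[
x_1=(u+\alpha t)/h,\qquad x_2=v/h,\qquad x_3=\beta t/h .
\]
By~\eqref{eq:V}, the metric at $(p_1,0)$ is $(du+\alpha\,dt)^2+dv^2+\beta^2dt^2$. Hence in the coordinates $x_i$ the metrics $h^{-2}g$ converge smoothly on compact sets to the Euclidean one as $h\to0$. In these coordinates $W=\{0\leq x_3\leq\beta\}$, and
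\[
S^+\times\{0\}=\{x_3=0,\ x_1>0\},\qquad S^-\times\{h\}=\{x_3=\beta,\ x_1<\alpha\}.
\]
So the tube of Lemma~\ref{lem:tube} defines a tube $E_1$ which satisfies 1 and 2 for $h$ small.

There is $\delta\in(0,\frac12)$, independent of $h$, such that $a>0$ on $E_1\cap\{t\leq\delta h\}$ and $a<0$ on $E_1\cap\{t\geq(1-\delta)h\}$. On these two sets the first term of $G$ is positive and the second one is non-negative. On the rest of $E_1$ we have $G\geq\sin(\pi\delta)-O(h)>0$, because $(a,b)=(0,1)+O(h)$ on $E_1$. The tube $E_2$ is obtained in the same way at $p_2$, exchanging $S^+$ and $S^-$.
\end{proof}

Let $W^*$ be the closure of $W-(E_1\cup E_2)$, and $W_n^*=W^*\cap(\Delta_n\times[0,h])$ for $n\geq5$. We call \emph{core} of $E_i$ the arc formed by the centers of its disks. It joins the two bases and is disjoint from $W^*$.

The face $\partial\Delta_n\times[0,h]$ of $W_n^*$ need not be mean convex, so we change the metric near it. If $g_S$ is the metric of $S$ and $Y$ is the part of $V$ tangent to $S$, then
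\begin{equation}\label{eq:form}
g=|dp+Y\,dt|^2_{g_S}+\nu^2dt^2 .
\end{equation}
For any metric of this form, with $g_S$, $Y$ and $\nu>0$ independent of $t$, the unit normal $(\partial_t-Y)/\nu$ to the slices has divergence $-\nu^{-1}{\rm div}_{g_S}Y$. Thus the slices are minimal if and only if $Y=J\nabla\chi$ for some function $\chi$ on $S$, where $J$ is the rotation by $\pi/2$.

We keep $g_S,\chi,\nu$ on $\Delta_{n-1}$, and modify them outside so that, near $\partial\Delta_n$, the metric $g_S$ is a product and $\chi$, $\nu>0$ are constant. Let $g_n$ be the metric~\eqref{eq:form} defined by the new data, with $Y=J\nabla\chi$. Then $g_n=g$ on $\Delta_{n-1}\times\R$, all slices are $g_n$-minimal, and $\partial\Delta_n\times\R$ is totally geodesic and orthogonal to them. By Lemma~\ref{lem:barriers}, $(W_n^*,g_n)$ satisfies the hypotheses of Theorem~\ref{th:my}. Note that $g_n=g$ on the part of $W$ inside any given ball of $X$, once $n$ is large.

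\subsection{Construction of the least area disks}\label{subsec:disks}

The zero set of $G$ in $\Delta_n\times[0,h]$ is a disk, half a turn of a helicoid in our coordinates. By Lemma~\ref{lem:barriers} it lies in $W_n^*$. Its boundary $\Gamma_n$ consists of a segment of $L$, a segment of $L_h$ and two arcs in $\partial\Delta_n\times[0,h]$. Let $D_n$ be an embedded least area disk in $(W_n^*,g_n)$ bounded by $\Gamma_n$.

No face of $W_n^*$ contains $\Gamma_n$. By the maximum principle, the interior of $D_n$ does not meet $\partial W_n^*$, and so it is stable. By boundary regularity and Hopf's lemma, $D_n$ is smooth along the two open segments and transverse there to $\partial W$. It extends across them by Schwarz reflection wherever $g_n=g$.

\begin{lemma}\label{lem:curv}
For each compact set $K\subset W$, the second fundamental forms of $D_n\cap K$ are uniformly bounded for $n$ large.
\end{lemma}

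\begin{proof}
By Theorem~\ref{th:curv}(i), it suffices to bound $|\II|$ on an intrinsic neighborhood of fixed size of each point $q$ in a compact part of $L\cup L_h$. Say $q\in L$. For all small $r$, uniformly in $q$, the set $W\cap\mathbb B(q,r)$ is disjoint from the tubes and from $S\times\{h\}$, and is close after scaling to a Euclidean half-ball. Its boundary is then a sphere in $W^*_n$ of area at most $10r^2$. Fix such a radius $r_1$, and choose $r\in[r_1/2,r_1]$ so that $\partial\mathbb B(q,r)$ is transverse to $D_n$.

The endpoints of the segment $L\cap\mathbb B(q,r)$ are joined by an arc of $D_n\cap\partial\mathbb B(q,r)$. The segment and the arc bound a subdisk $U\subset D_n$. They also bound a disk in the above sphere, so $\Area(U)\leq10r^2$. If $U$ had a point at distance $4r$ from $q$, the monotonicity formula in the ball of radius $2r$ about that point would give $\Area(U)\geq12r^2$, for $r_1$ small. Hence $U\subset\mathbb B(q,4r)$. The squared distance to $q$ is convex there, so $U\subset\mathbb B(q,r)$.

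Since $U$ meets $S\times\{0\}$ only along $L$, the set $U\cup\rho(U)$ is an embedded minimal disk. Theorem~\ref{th:curv}(ii) applies to it and gives the desired bound.
\end{proof}

The next lemma says that the half turn of $D_n$ does not escape to infinity. Fix a point $o\in L$.

\begin{lemma}\label{lem:dist}
If $h$ is small enough, the distance in $D_n$ from $o$ to $L_h$ is bounded independently of $n$.
\end{lemma}

\begin{proof}
We first claim that there are $h_0,d>0$ such that, if $h<h_0$ and $n$ is large (depending on $h$), every point of $D_n\cap(\Delta_2\times[0,h])$ is within intrinsic distance $d$ of $L\cup L_h$.

Otherwise we find $h_j\to0$ and, for arbitrarily large $n$, points over $\Delta_2$ in the corresponding disks at intrinsic distance greater than $j$ from both lines. If $n=n_j$ is large enough, the intrinsic ball of radius $j$ about such a point lies where $g_n=g$ and does not reach $\Gamma_n$. By Theorem~\ref{th:curv}(i), a subsequence of these balls converges to a complete connected immersed minimal surface. It is contained in $S$, because $h_j\to0$ and $S$ is closed. So it covers $S$, and the covering is trivial since $S$ is simply connected. For $j$ large, $D_{n_j}$ therefore contains the graph of a function $\Delta_3\to[0,h_j]$. Such a graph meets the core of $E_1$, which contradicts $D_{n_j}\subset W^*$. The claim is proved.

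Now consider the following loop in $W'={\rm Int}(\Delta_2)\times[0,h]$. It goes up the core of $E_1$, runs in $S\times\{h\}$ to the core of $E_2$, goes down this core, and returns in $S\times\{0\}$. By item 1 of Lemma~\ref{lem:barriers}, we can make it cross each of $L_h$ and $L$ exactly once, transversally. These are its only intersections with $D_n$. Each component of $D_n\cap W'$ is a properly embedded surface in the contractible manifold $W'$, with boundary in $\partial W'$. So it meets the loop an even number of times. Hence a single component meets both $L$ and $L_h$.

By the claim, this connected set is covered by two non-empty closed subsets: the points within intrinsic distance $d$ of $L$, and those within intrinsic distance $d$ of $L_h$. They must intersect. Thus a path in $D_n$ of length at most $2d$ joins $L$ to $L_h$ and passes over $\Delta_2$. Its initial point lies in a fixed compact segment of $L$, and the lemma follows.
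\end{proof}

\subsection{Passing to the limit surface}\label{subsec:limit}

Fix $h$ as in Lemma~\ref{lem:dist}. For $n$ large, the intrinsic ball of any given radius about $o$ in $D_n$ lies in a fixed compact subset of $W$. By Lemma~\ref{lem:curv} and reflection across the two lines, a subsequence of the pointed surfaces $(D_n,o)$ converges smoothly, up to the boundary, to a minimal immersion $F:D\to W^*$ of a complete connected surface with boundary.

\begin{proposition}\label{prop:D}
The immersion $F$ is injective and $D$ is simply connected. Moreover, $F(\partial D)=L\cup L_h$, the interior of $D$ is mapped into the interior of $W^*$, and $F$ is transverse to $\partial W$ along $\partial D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dist}, $F(\partial D)=L\cup L_h$. Two sequences of points of $\Gamma_n$ converging to the same point of a line are joined in $D_n$ by segments whose lengths tend to zero. So $F$ is injective on $\partial D$. No face of $W^*$ contains both lines, and the last two assertions follow from the maximum principle and Hopf's lemma.

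Suppose that $F(p)=F(p')$ with $p\neq p'$. Both points are interior. Two local sheets of $F$ through the same interior point are limits of disjoint sheets of $D_n$, so they coincide by the maximum principle. Take a compact path from $p$ which meets $\partial D$ only at its endpoint. As $D$ is complete, its image lifts to a second path starting at $p'$. The two paths are distinct at all times, because $F$ is locally injective, and both end in $\partial D$. This contradicts the injectivity of $F$ on $\partial D$.

Finally, let $\gamma$ be a smooth Jordan curve in the interior of $D$. The corresponding curves $\gamma_n\subset D_n$ bound subdisks $U_n\subset D_n$. For $n$ large, $F(\gamma)$ and $\gamma_n$ are homotopic in $W^*$ through an annulus of small area. Hence $F(\gamma)$ bounds a fixed Lipschitz disk in $W^*$, and the least area property gives a uniform bound for $\Area(U_n)$.

By the monotonicity formula, a ball of $X$ of small fixed radius which is centered on $U_n$ and misses $\gamma_n$ contains a definite amount of area of $U_n$, as long as $g_n=g$ there. Since the $U_n$ are connected, they stay in a fixed compact set. By Lemma~\ref{lem:curv}, intrinsic balls of a small fixed radius in that set also have area bounded below. So the intrinsic distance to $\gamma_n$ is uniformly bounded on $U_n$. The smooth convergence now shows that $\gamma$ bounds a disk in $D$.
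\end{proof}

We identify $D$ with its image. The rotation about $L_h$ is $\phi_{2h}\circ\rho$, so successive Schwarz reflections give the minimal surface without boundary
\[
M=\bigcup_{k\in\Z}\phi_{2kh}\big(D\cup\rho(D)\big)\subset\pi^{-1}(\Omega).
\]
It has one copy of $D$ in each slab $S\times[kh,(k+1)h]$, and consecutive copies meet only along a line. Thus $M$ is embedded and simply connected, hence a plane. It is complete, because it is a Riemannian covering of the double of $D$.

Suppose that $M$ is proper. Then $D$ is properly embedded in the contractible manifold $W$. Given $q\in S^+$, consider the loop which goes up the core of $E_1$, runs in $S\times\{h\}$ to $(q,h)$ crossing $L_h$ once, goes down $\{q\}\times[0,h]$, and returns in $S^+\times\{0\}$. Its intersection number with $D$ is even, so $D$ meets $\{q\}\times[0,h]$. Using the symmetry $\rho$, we conclude that $\pi(M)=\Omega$. On the other hand, the projection of a closed $\phi_{2h}$-invariant set is closed. So $\Omega$ is open and closed in $B$, which contradicts $\Omega\neq B$. This completes the proof of Proposition~\ref{prop:main} and of Theorem~\ref{th:sol}.

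\section{Proof of Theorem~\ref{th:cheeger}: positive Cheeger constant}

A simply connected homogeneous three-manifold is $\mathbb S^2\times\R$, or ${\rm SU}(2)$ or $\SL$ with a left invariant metric, or a semidirect product $\R^2\rtimes_A\R$, see~\cite[Section 2]{mp1}. The Cheeger constant vanishes in the first two cases and equals $\tau$ in the last one~\cite{ps}. We are left with the semidirect products with $\tau>0$ and with $\SL$.

In each case we choose Jenkins-Serrin triangles as in Proposition~\ref{prop:limit} and check that $f$ takes both signs. Then $S$ is a graph, and we check that $\Omega\neq B$. Proposition~\ref{prop:main} does the rest.

\subsection{Construction of the triangles in non-unimodular groups}

Here $\tau>0$ and $\lambda\leq\tau/2<\tau$. The positive constants $c,C$ below do not depend on $n$. Along a unit speed geodesic of~\eqref{eq:gmu}, $\kappa=e^{-2\tau z}\dot y$ is constant, and
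\begin{equation}\label{eq:clairaut}
\Big|\frac{dy}{dz}\Big|=\frac{|\kappa|\,\mu\,e^{2\tau z}}{\sqrt{1-\kappa^2e^{2\tau z}}}.
\end{equation}
If $\kappa=0$, then $y$ is constant. Otherwise $|\dot y|$ is bounded below on compact sets, and the geodesic is a symmetric arch whose top is at the height given by $e^{-\tau z}=|\kappa|$. So hypothesis (iii) of Proposition~\ref{prop:limit} holds.

In the coordinates $(y,z)$, we take $P_n=(0,-n)$, $Q_n=(0,n)$ and $R_n=(1,-n)$. Consider the geodesics descending from $Q_n$ with $0\leq\kappa\leq\frac12e^{-\tau n}$. They reach the height $-n$ at $y=0$ when $\kappa=0$, and at some $y\geq c\,e^{(\tau-\lambda)n}$ when $\kappa=\frac12e^{-\tau n}$. For $n$ large one of them passes through $R_n$, and we take it as the side $Q_nR_n$. It is a gradient line of the function
\[
\kappa y-\int\mu\sqrt{1-\kappa^2e^{2\tau z}}\,dz,
\]
whose gradient has norm one. Hence it is the unique shortest path between its endpoints in $\{z\leq n\}$.

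The region bounded by $P_nQ_n$, $Q_nR_n$ and the line $\{z=-n\}$ is compact and has locally convex boundary. So the shortest paths from $P_n$ to $R_n$ in it are geodesics. They are arches with their tops on $\{y=\frac12\}$, and they meet the other two sides only at the endpoints. We take as the side $P_nR_n$ the one with the highest top, say $(\frac12,z_n)$. Any path from $P_n$ to $R_n$ in the resulting triangle $T_n$ crosses $\{y=\frac12\}$ at height at least $z_n$, and an arch is determined by its top. Therefore $T_n$ is a Jenkins-Serrin triangle. Each side consists of at most two arcs on which $y$ and $z$ are monotone, so (i) and (ii) hold.

By~\eqref{eq:clairaut},
\[
\frac12=\int_{-n}^{z_n}\frac{\mu(z)e^{\tau z}\,dz}{\sqrt{e^{2\tau(z_n-z)}-1}} .
\]
By~\eqref{eq:gmu} this integral is at most $Ce^{(\tau-\lambda)z_n}$, so $z_n$ is bounded below. Then $z_n+n\geq1$ for $n$ large, and the integral is at least $c\,e^{(\tau-\lambda)z_n}$. Thus $z_-\leq z_n\leq z_+$ for some constants $z_\pm$.

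Fix $z>z_+$, and let $n$ be large. The horizontal segment from $(0,z)$ to $Q_nR_n$ lies in $T_n$ and has length at most $e^{-\tau z}$. By Theorem~\ref{th:JS},
\[
\psi_n(0,z)\leq\psi_n(Q_n)-\int_z^n\mu+e^{-\tau z},\qquad
\psi_n(0,z+1)\geq\psi_n(Q_n)-\int_{z+1}^n\mu .
\]
Subtracting and letting $n\to\infty$, we get $\int_z^{z+1}f\geq c\,e^{-\lambda z}-e^{-\tau z}$. This is positive for $z$ large.

Now fix $z\leq z_--1$. By~\eqref{eq:clairaut}, the rising half of $P_nR_n$ reaches the height $z$ at some $y\leq Ce^{(2\tau-\lambda)z}$. The horizontal segment from $(0,z)$ to that point lies in $T_n$ and has length at most $Ce^{(\tau-\lambda)z}$. Hence
\[
\psi_n(0,z)\leq\psi_n(P_n)-\int_{-n}^z\mu+Ce^{(\tau-\lambda)z},\qquad
\psi_n(0,z-1)\geq\psi_n(P_n)-\int_{-n}^{z-1}\mu .
\]
It follows that $\int_{z-1}^zf\leq e^{-\lambda z}(Ce^{\tau z}-c)$, with $c,C$ independent of $z$. This is negative for $-z$ large. So $f$ takes both signs, and $\Omega\subset\{|y|<1\}$ is not the whole of $B$.

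\subsection{Construction of the triangles in $\SL$}

Given a left invariant metric on $X=\SL$, the Lie algebra has an orthonormal basis $e_1,e_2,e_3$ in which
\[
[u,v]=\Lambda(u\times v),\qquad\Lambda={\rm diag}(\lambda_1,\lambda_2,\lambda_3),\qquad\lambda_1,\lambda_2>0>\lambda_3,
\]
see~\cite{mi}. Let $\phi_t$ be the left translation by $\exp(te_1)$, let $L=\exp(\R e_3)$, and let $\rho$ be the isometric automorphism with differential ${\rm diag}(-1,-1,1)$. Then $\rho$ is the rotation by angle $\pi$ about the geodesic $L$, and $\rho_*V=-V$.

The left translate to the identity of $V(p)$ is $\xi(p)={\rm Ad}_{p^{-1}}e_1$. Along a curve whose left translated velocity is $u$, we have $\xi'=[\xi,u]$. Hence the map $\Phi=\Lambda^{-1}\xi$, which descends to $B$, satisfies
\[
\Phi'=\xi\times u .
\]
The norm of $\xi\times u$ is exactly the $g_\mu$-norm of the projected velocity. Moreover, $\langle\Lambda\Phi,\Phi\rangle$ is constant. So $\Phi$ is a local isometry from $(B,g_\mu)$ to the one-sheeted hyperboloid
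\[
\mathcal H=\{\lambda_1x_1^2+\lambda_2x_2^2+\lambda_3x_3^2=1/\lambda_1\}
\]
of Euclidean space. The adjoint orbits in the connected surface $\Lambda(\mathcal H)$ are open, so there is only one. The identity component of the stabilizer of $e_1$ is $\exp(\R e_1)$, which is therefore closed. It is isomorphic to $\R$, because ${\rm ad}\,e_1$ has non-zero real eigenvalues. Thus the flow is free and proper, and $\Phi:B\to\mathcal H$ is the universal covering.

In particular $B$ is complete, simply connected and negatively curved. The curve $\ell$ is the lift of the ellipse $\mathcal H\cap\{x_3=0\}$, and we are in the setting of Section~\ref{sec:pre}. All geodesics of $B$ are the unique shortest paths between their points. So every triangle is Jenkins-Serrin, and hypotheses (ii) and (iii) of Proposition~\ref{prop:limit} hold.

Let $O\in\ell$ be the projection of the identity and $\sigma$ a geodesic ray orthogonal to $\ell$ at $O$. This ray is a lift of half a branch of the hyperbola $\mathcal H\cap\{x_2=0\}$. We take $P_n,Q_n\in\ell$ and $R_n\in\sigma$ at distance $n$ from $O$, so (i) holds. Each of the two quadrants bounded by $\ell$ and $\sigma$ covers half of $\mathcal H$ infinitely many times. Hence there is $d>0$ such that the part of each quadrant within distance $d$ of $O$ has total curvature less than $-\pi$. By the Gauss-Bonnet formula, neither of the triangles $OP_nR_n$, $OQ_nR_n$ can contain such a part. Therefore both $P_nR_n$ and $Q_nR_n$ pass within distance $d$ of $O$, and their lengths are at least $2n-2d$.

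Let $q\in\ell$ be either of the two points at distance $3d$ from $O$, say the one between $O$ and $Q_n$. By Theorem~\ref{th:JS},
\[
\psi_n(q)\geq\psi_n(Q_n)-(n-3d)\geq\psi_n(R_n)+n+d\geq\psi_n(O)+d .
\]
As this holds on both sides of $O$, the limit $f$ takes both signs. Finally, some point within distance $d$ of $O$ is a limit of points of the sides $Q_nR_n\subset\partial\Omega_n$, along a further subsequence. By Proposition~\ref{prop:limit} it is not in $\Omega$. Hence $\Omega\neq B$, and Theorem~\ref{th:cheeger} is proved.

\begin{thebibliography}{99}

\bibitem{ci} J. Castro-Infantes, On the asymptotic Plateau problem in $\SL$. arXiv:2002.10911.

\bibitem{cm} T. H. Colding and W. P. Minicozzi II, The Calabi-Yau conjectures for embedded surfaces. {\it Ann. of Math.} 167 (2008), 211--243.

\bibitem{cr} P. Collin and H. Rosenberg, Construction of harmonic diffeomorphisms and minimal graphs. {\it Ann. of Math.} 172 (2010), 1879--1906.

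\bibitem{cos} B. Coskunuzer, Non-properly embedded minimal planes in hyperbolic 3-space. {\it Commun. Contemp. Math.} 13 (2011), 727--739.

\bibitem{cmt1} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, Non-properly embedded $H$-planes in $\HH^3$. {\it J. Differential Geom.} 105 (2017), 405--425.

\bibitem{cmt2} B. Coskunuzer, W. H. Meeks III and G. Tinaglia, Non-properly embedded $H$-planes in $\HH^2\times\R$. {\it Math. Ann.} 370 (2018), 1491--1512.

\bibitem{dmr} B. Daniel, W. H. Meeks III and H. Rosenberg, Half-space theorems and the embedded Calabi-Yau problem in Lie groups. arXiv:1012.1986.

\bibitem{dmn} A. Del Prete, J. M. Manzano and B. Nelli, The Jenkins-Serrin problem in 3-manifolds with a Killing vector field. arXiv:2306.12195.

\bibitem{dms} A. Del Prete, J. M. Manzano and J. S. Santiago, Entire minimal graphs in $\sol$ via anti-de Sitter geometry. arXiv:2612.11952.

\bibitem{des} C. Desmonts, Constructions of minimal periodic surfaces and minimal annuli in $\sol$. arXiv:1311.5004.

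\bibitem{mrr} L. Mazet, M. M. Rodr\'\i guez and H. Rosenberg, The Dirichlet problem for the minimal surface equation, with possible infinite boundary data, over domains in a Riemannian surface. {\it Proc. London Math. Soc.} 102 (2011), 985--1023.

\bibitem{mp1} W. H. Meeks III and J. P\'erez, Constant mean curvature surfaces in metric Lie groups. {\it Contemp. Math.} 570 (2012), 25--110.

\bibitem{mp2} W. H. Meeks III and J. P\'erez, Finite topology minimal surfaces in homogeneous three-manifolds. {\it Adv. Math.} 312 (2017), 185--197.

\bibitem{mr} W. H. Meeks III and H. Rosenberg, The minimal lamination closure theorem. {\it Duke Math. J.} 133 (2006), 467--497.

\bibitem{my} W. H. Meeks III and S.-T. Yau, The existence of embedded minimal surfaces and the problem of uniqueness. {\it Math. Z.} 179 (1982), 151--168.

\bibitem{mi} J. Milnor, Curvatures of left invariant metrics on Lie groups. {\it Adv. Math.} 21 (1976), 293--329.

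\bibitem{ng} M. H. Nguyen, The Dirichlet problem for the minimal surface equation in $\sol$, with possible infinite boundary data. arXiv:1312.6194.

\bibitem{ps} N. Peyerimhoff and E. Samiou, The Cheeger constant of simply connected, solvable Lie groups. {\it Proc. Amer. Math. Soc.} 132 (2004), 1525--1529.

\bibitem{ro} M. M. Rodr\'\i guez, Minimal surfaces with limit ends in $\HH^2\times\R$. arXiv:1009.3524.

\bibitem{rt} M. M. Rodr\'\i guez and G. Tinaglia, Non-proper complete minimal surfaces embedded in $\HH^2\times\R$. arXiv:1211.5692.

\bibitem{rst} H. Rosenberg, R. Souam and E. Toubiana, General curvature estimates for stable $H$-surfaces in 3-manifolds and applications. {\it J. Differential Geom.} 84 (2010), 623--648.

\bibitem{ss} R. Schoen and L. Simon, Regularity of simply connected surfaces with quasiconformal Gauss map. In {\it Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, Princeton Univ. Press (1983), 127--145.

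\end{thebibliography}

\end{document}
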